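# Optical decoherence by virtual Yb–Yb flip-flops in ¹⁷¹Yb³⁺:Y₂SiO₅ single crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperfine levels of ¹⁷¹Yb³⁺:Y₂SiO₅ (YSO) have no magnetic moment at zero field, yet the optical homogeneous linewidth grows strongly with Yb concentration. This broadening has been attributed to magnetic noise but has not been calculated. We estimate that such noise is about a hundred times too weak, and derive another mechanism. Virtual flip-flops with nearly resonant neighbors shift the optical line, and the shift jumps whenever a neighbor relaxes. For a sudden-jump bath, we prove that this picture is exact in the dilute limit, with an error bound independent of sample size, and obtain the photon echo decays in closed form. With no adjustable parameter, the three-pulse broadening at 10 ppm is 1.4, 3.8 and 6.3 kHz at 1.2, 7.5 and 9 K, against reported values of about 2, 3 and 7 kHz. The theory also gives half of the concentration-dependent two-pulse linewidth. The comparison is semi-quantitative, since the published widths come from exponential fits. The results explain why the direct lifetime contribution is minor and show how it scales with doping.

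## I. Introduction

Rare-earth doped crystals are leading materials for optical quantum memories. Among them, ¹⁷¹Yb:YSO combines gigahertz hyperfine splittings with zero first-order Zeeman (ZEFOZ) transitions at zero field [2,3]. Efficient storage requires strong absorption, so it is important to know how coherence degrades with doping.

Chiossi *et al.* [1] measured the optical linewidth $\Gamma_h$ of 2 and 10 ppm crystals from 40 mK to 18 K. They concluded that population lifetimes never dominate it. At 2 K the higher doping adds 680 Hz, of which only 80 Hz is lifetime broadening. They assigned the remainder, and several kilohertz of spectral diffusion, to magnetic noise from other Yb ions. Welinski *et al.* [4] had changed $\Gamma_h$ tenfold by redistributing the hyperfine populations, and had called for a calculation of the frequency shifts caused by spin flips. In later work on ¹⁷¹Yb:CaWO₄, the indirect effect of flip-flops on the spin clock transition was assumed to be small [5]. Microscopic studies of YSO near zero field have concentrated on the ⁸⁹Y nuclei [6,7].

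The standard theory of spectral diffusion [8–10] needs static magnetic moments, which vanish here. Second-order couplings are known to dephase spin qubits [11], and detuned flip-flops have been studied at clock transitions in silicon [12]. The closest work is that of Beckert *et al.* [13]. They showed that Tb³⁺ pairs in LiYF₄ are dephased by a three-spin ring exchange decaying as $r^{-6}$, and derived stretched echo decays for such couplings. The idea of $r^{-6}$ fluctuators at a clock point is theirs.

In this paper we show that an optical clock transition suffers a two-ion shift of this range, enhanced by the narrowness of the spin line. We justify the reduction to this shift, calculate the echoes including their prefactors, and compare them with Refs. [1,4]. No new measurements are reported.

## II. Model

We consider the 4g–1e transition of site II and set $\hbar=1$. Linewidths $\Gamma$ are full widths in Hz, and frequencies in Hamiltonians are angular.

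The ground-state $g$ tensor has principal values 0.13, 1.50 and $g_z=6.06$ [14]. The operator $2S_z$ has no diagonal elements. It connects 3g with 4g (655 MHz) and 1g with 2g (528 MHz), with unit matrix elements. We keep the dominant resonant coupling between the probed ion 0 and its neighbors $j$:

$$
H=H_0+V,\qquad V=\sum_j J_j\,(F_j+F_j^\dagger),\qquad J_j=C\,\frac{1-3\cos^2\theta_j}{r_j^3}. \tag{1}
$$

Here $H_0$ contains the single-ion energies, $F_j=\sigma_0^+\sigma_j^-$ and $\sigma^+=|4g\rangle\langle 3g|$. The constant is $C=\mu_0g_z^2\mu_B^2/16\pi\hbar=2\pi\times119$ MHz nm³. We write $\omega_j$ for the 3g–4g splitting of ion $j$, $\delta_j=\omega_0-\omega_j$, and $P_j^k$ for the projector of ion $j$ on level $kg$.

The model makes four assumptions.

1. The neighbors form a Poisson distribution of density $n$ in a sample of any size.
2. The $\omega_j$ are independent of each other, of the positions and of the optical frequency. Their common probability density is at most $1/W$.
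3. Each neighbor performs independent, stationary Markov jumps that obey detailed balance, with Lindblad operators proportional to $|b\rangle\langle a|$. Rates may vary randomly between ions, independently of position and splitting. The probed ion has its own relaxation and dephasing. The diamond norm of each single-ion dissipator is at most $\kappa$.
4. The initial state is diagonal in the level basis. Optical pulses are instantaneous and act only on the probed ion.

Assumption 3 is the usual sudden-jump description [9,10]. Flip-flops between two neighbors enter only through the jump rates.

The small parameter and the natural time scale are

$$
\varepsilon=\frac{nC}{W},\qquad t_0=\frac{W}{(nC)^2}. \tag{2}
$$

At 10 ppm, $n=9.35\times10^{16}$ cm⁻³ per site, so $nC=2\pi\times11.1$ kHz. We take a Gaussian spin line of width $\Gamma_s=0.73$ MHz [3]. Then $\varepsilon=0.014$ and $t_0=1.0$ ms.

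## III. Decoherence processes of the optical transition

We first estimate ordinary magnetic noise. A stray field $B$ restores a fraction $m\simeq g_z\mu_BB/h\nu$ of the moment of a level, where $\nu$ is the splitting from its partner level. For 50 µT, $m\sim10^{-2}$. Static dipolar shifts are then of order $m^2J_j$, and the sudden-jump width [8] is of order $5m^2nC/2\pi\approx6$ Hz. This cannot account for the observations.

The off-diagonal coupling is not quenched. If the probed ion is in 4g and a neighbor is in 3g, a virtual flip-flop shifts the pair by $s_j=J_j^2/\delta_j$. The denominator is set by the spin linewidth, which is a thousand times smaller than the hyperfine splitting. This suggests the Hamiltonian

$$
H_{\rm eff}=H_0+\sum_j s_j\left(P_0^4P_j^3-P_0^3P_j^4\right). \tag{3}
$$

Equation (3) moves the 3g–4g spin frequency by $s_j(P_j^3+P_j^4)$, which a 3g↔4g jump of the neighbor leaves unchanged. The optical frequency moves by $-s_jP_j^3$, and so responds to every such jump.

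The validity of Eq. (3) is not automatic. The expected number of neighbors with $|\delta_j|<|J_j|$ diverges logarithmically with sample size, so ordinary perturbation theory fails for some of them.

**Proposition 1.** Let $\rho$ and $\rho_{\rm eff}$ evolve under $H$ and $H_{\rm eff}$, with the same initial state, relaxation and pulses. Fix the number of pulses and upper bounds on $t/t_0$ and $\kappa t_0$. Then, as $\varepsilon\to0$,

$$
\|\rho(t)-\rho_{\rm eff}(t)\|_1=O(\varepsilon^{1/2}) \tag{4}
$$

in probability over positions and splittings, with constants independent of sample size.

The proof is given in Appendix A. Since the trace distance is bounded, the difference between the ensemble-averaged echoes of the two models also tends to zero.

## IV. Results

### A. Spin population dynamics

Let $\chi(t)$ equal 1 when a given neighbor is in 3g and 0 otherwise. Let $p_3$ be its mean and $R$ the mean exit rate from 3g. Then $\chi$ jumps at the average rate $2p_3R$. We also need the probability $q(T_W)$ that $\chi(T_W)\ne\chi(0)$.

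We use the rates of Ref. [1]. Spin-lattice relaxation connects each pair of levels at the rate $1/3T_S$, with $1/T_S=2.0\times10^{-5}\,(T/{\rm K})^9$ s⁻¹. Flip-flops add the rate $1/T_{\rm ff}$ between 3g and 4g, with $T_{\rm ff}=1.91$ ms at 10 ppm.

For equal populations, $p_3=1/4$ and $R=1/T_S+1/T_{\rm ff}$. The population modes $(-1,-1,1,1)$ and $(0,0,1,-1)$ decay at the rates $4/3T_S$ and $4/3T_S+2/T_{\rm ff}$. This gives

$$
q=\frac38-\frac18e^{-4T_W/3T_S}-\frac14e^{-(4/3T_S+2/T_{\rm ff})T_W}. \tag{5}
$$

Thus $q$ levels off at $1/4$ when flip-flops dominate and at $3/8$ when spin-lattice relaxation dominates.

### B. Optical coherence

Consider a three-pulse echo (3PE) with delay $\tau$ and waiting time $T_W$. The two-pulse echo (2PE) corresponds to $T_W=0$. Define

$$
X=\int_0^\tau\left[\chi(t)-\chi(t+\tau+T_W)\right]dt,\qquad Q=\left\langle|X|^{1/2}\right\rangle. \tag{6}
$$

**Proposition 2.** Under $H_{\rm eff}$, the echo amplitude of a large sample is that of an isolated ion multiplied by

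$$
\mathcal E=\left\langle e^{-a(\omega_0)Q}\right\rangle_{\omega_0},\qquad
a(\omega_0)=\beta\sqrt{\frac\pi2}\;nC\left\langle|\omega_0-\omega|^{-1/2}\right\rangle_\omega, \tag{7}
$$

where $\beta=16\pi/9\sqrt3$.

*Proof.* The neighbors follow classical trajectories that do not depend on the probed ion. They add the phase $\sum_js_jX_j$ during the two coherence intervals, and no phase while the ion is in a population state. At fixed $\omega_0$, the Poisson average of the phase factor is

$$
\exp\left[-n\int d^3r\,\left\langle1-e^{iJ^2X/\delta}\right\rangle\right].
$$

Time reversal sends $X$ to $-X$ and, by detailed balance, preserves its distribution. The imaginary part therefore vanishes.

Put $u=r^3$, so that $d^3r=du\,d\Omega/3$. The remaining integrals are

$$
\int_0^\infty\left[1-\cos\frac{b}{u^2}\right]du=\sqrt{\frac{\pi|b|}{2}},\qquad
\frac13\int|1-3\cos^2\theta|\,d\Omega=\beta .
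$$

Taking $b=C^2(1-3\cos^2\theta)^2X/\delta$ and using the independence of $X$ and $\delta$ gives Eq. (7). ∎

For a Gaussian line, $\delta$ has standard deviation $w=\pi\Gamma_s/\sqrt{\ln2}$, and $\langle|\delta|^{-1/2}\rangle=2^{-1/4}\,\Gamma(1/4)/\sqrt{\pi w}$. The mean of $a$ is therefore

$$
\bar a=8.97\,\frac{nC}{\sqrt{2\pi\Gamma_s}}, \tag{8}
$$

which equals $293\ {\rm s}^{-1/2}$ at 10 ppm.

The largest value of $a$ occurs at line center and is $2^{1/4}\bar a$. Convexity then gives $0.88\le-\ln\mathcal E\le1$ when $\bar aQ=1$. We use $\mathcal E\simeq e^{-\bar aQ}$ below.

An exponential echo has amplitude $e^{-2\pi\Gamma\tau}$. For other shapes we define the linewidth as $1/2\pi\tau_*$, where $\tau_*$ is the delay at which the amplitude falls to $1/e$.

#### 1. Two-pulse echoes

A single jump at time $t$ gives $|X|=\min(t,2\tau-t)$. Two or more jumps have probability $O(\kappa^2\tau^2)$, and $|X|\le\tau$ always. Integrating over $t$ with the jump rate $2p_3R$ yields

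$$
Q=\frac83\,p_3R\,\tau^{3/2}+O(\kappa^2\tau^{5/2}). \tag{9}
$$

At low temperature, with equal 3g and 4g populations, the direct contribution of flip-flops is $\Gamma_{\rm dir}=R/2\pi$. Let $\Gamma_0$ collect all concentration-independent terms. The linewidth then solves

$$
\Gamma_h=\Gamma_0+\Gamma_{\rm dir}+\Gamma_{\rm ind},\qquad
\frac{\Gamma_{\rm ind}}{\Gamma_{\rm dir}}=\frac{8p_3\bar a}{3\sqrt{2\pi\Gamma_h}}. \tag{10}
$$

#### 2. Three-pulse echoes

If no jump occurs within either coherence interval, $|X|=\tau$ with probability $q(T_W)$ and $X=0$ otherwise, up to corrections of order $\kappa\tau$. Hence

$$
Q=q(T_W)\,\tau^{1/2}+O(\kappa\tau^{3/2}). \tag{11}
$$

The $1/e$ condition is $2\pi\Gamma_h\tau_*+\bar aq\sqrt{\tau_*}=1$. Writing the effective linewidth as $\Gamma_{\rm eff}=\Gamma_h+\Gamma_{\rm SD}$, we obtain

$$
\Gamma_{\rm SD}=\sqrt{\Gamma_x\,\Gamma_{\rm eff}},\qquad \Gamma_x=\frac{(\bar aq)^2}{2\pi}. \tag{12}
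$$

The apparent spectral diffusion width is thus a geometric mean. It grows with $\Gamma_h$ even when the bath statistics are unchanged. At 10 ppm, $\Gamma_x=0.86$ kHz for $q=1/4$ and 1.93 kHz for $q=3/8$.

## V. Discussion

Table I compares Eqs. (10) and (12) with published values. The same $\Gamma_s$ is used for all crystals. Where $T_{\rm ff}$ was not measured, we apply the usual scaling $R\propto n^2/\Gamma_s$ [4,10].

**Table I.** Calculated and reported broadening, in kHz. For 2PE, the input is $\Gamma_0$ and the broadening is $\Gamma_h-\Gamma_0$. For 3PE, the input is the measured $\Gamma_h$ and the broadening is the plateau of $\Gamma_{\rm SD}$. In the last row the input is the measured $\Gamma_{\rm eff}$.

| Echo | Conditions | Input | Calculated | Reported |
|---|---|---|---|---|
| 2PE | 10 ppm, 2 K | 0.32 | 0.34 | 0.68 [1] |
| 2PE | 10 ppm, all ions in 3g and 4g | 0.41 | 1.5 | 3.4 [4] |
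| 2PE | 5 ppm | 0.32 | 0.06 | 0.2 [1,6] |
| 3PE | 10 ppm, 1.2 K | 0.9 | 1.4 | 2 [1] |
| 3PE | 10 ppm, 7.5 K | 3.6 | 3.8 | about 3 [1] |
| 3PE | 10 ppm, 9 K | 14.4 | 6.3 | 7 [1] |
| 3PE | 2 ppm, 7.5 K | 2.3 | 0.46 | 1 [1] |
| 3PE | 2 ppm, 9 K | 10.3 | 0.9 | none seen [1] |
| 3PE | 10 ppm, 10 K | 37 | 8.4 | none seen [1] |

### A. Direct and indirect contributions

Both contributions in Eq. (10) are proportional to $R$. At 10 ppm their ratio is $\Gamma_{\rm ind}/\Gamma_{\rm dir}=3.0$, against about 7 in experiment. The dominance of the indirect term, which Ref. [1] inferred by subtraction, thus follows from the dipolar coupling and the spin linewidth.

If $R\propto n^2/\Gamma_s$, the ratio $\bar a^2/R\approx164$ is independent of doping. Equation (10) then gives $\Gamma_{\rm ind}/\Gamma_{\rm dir}\to3.9$ once Yb–Yb interactions dominate. The direct term therefore stays minor at higher doping, as long as $\varepsilon\ll1$.

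Both terms depend on the crystal only through $n^2/\Gamma_s$. Doubling the concentration at fixed optical linewidth requires a spin line four times wider.

### B. Low temperature regime

The indirect term vanishes when 3g is empty. This agrees with the narrowing to 407 Hz observed after pumping the ions into 2g and 4g [4]. Pumping them into 3g and 4g instead gives the large broadening in the second row of Table I.

At 2 ppm, Eq. (10) gives only 6 Hz in total. This explains why spin polarization did not narrow the line of that crystal [1].

The calculated 2PE values are low by a factor of two to three. Equation (9) also predicts some curvature, whereas the measured decays are exponential. A broad distribution of flip-flop rates, as expected in dilute systems [15], could explain both facts. A single-rate ensemble has $Q=\tau^{1/2}f(R\tau)$, so a rate density proportional to $R^{-3/2}$ over the relevant range gives $Q\propto\tau$. We have not tested this explanation.

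### C. High temperature regime

In the standard theory [10], the 3PE plateau is independent of temperature once the levels are equally populated. In the 10 ppm crystal it rises from about 3 to 7 kHz between 7.5 and 9 K. Equation (12) predicts a rise from 3.8 to 6.3 kHz, because a broader line is probed at shorter delays.

At 2 ppm and 7.5 K, the reported 1 kHz presumably includes the background of 0.2–0.4 kHz already seen below 4.5 K. The remainder is close to the calculated value.

No dependence on $T_W$ was seen in the last two rows. In the first of them, the predicted change is only 9%. In the second, the predicted rise takes about 40 µs. It could have been missed if the shortest waiting times exceeded this, as Ref. [1] suggests. Otherwise it is a discrepancy.

For the 2 ppm crystal at 10 K, Eq. (9) gives 0.3 kHz out of a total of 25 kHz. The present mechanism therefore does not replace the two-phonon broadening found in Ref. [1].

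### D. Accuracy and scope

Equation (4) is asymptotic, and its constants are not evaluated. Appendix B gives the leading finite-delay correction for the 3PE. It lowers the exponent by 14–28% in the three resolved 10 ppm cases.

The omitted channels involve the second $g$ value, the 1g–2g transition and site I ions. Scaling Eq. (7) as $g^2|\delta|^{-1/2}$, each amounts to a few percent of $\bar a$. Reported spin linewidths range from 0.5 to 1.2 MHz [14], which gives $\bar a$ between 350 and 230 s⁻¹ᐟ². A Lorentzian spin line would lower $\bar a$ by 36%.

The largest uncertainty is the fitting window. Exponential fits over two decades of intensity would raise the 2PE entries by about a third and roughly halve the 3PE entries. Table I therefore supports the mechanism to within a factor of a few.

A sharper test needs no fit. At fixed $T_W$, the logarithm of the 3PE amplitude divided by its short-$T_W$ value should be linear in $\sqrt\tau$, with slope close to $-\bar aq$. Ordinary magnetic noise would make it linear in $\tau$.

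## VI. Conclusion

Virtual flip-flops dephase the optical clock transition of ¹⁷¹Yb:YSO even though every level has zero magnetic moment. For a sudden-jump bath, Eq. (7) gives the resulting echoes exactly in the dilute limit, using only independently measured quantities.

This replaces the qualitative attribution to magnetic noise in Ref. [1] with a calculation. It accounts semi-quantitatively for the size and temperature dependence of the spectral diffusion, for the effect of spin pumping, and for the dominance of indirect over direct broadening. It does not explain the residual 200 Hz of the 2 ppm crystal or the $T^9$ law of the phonon term.

## Appendix A: Proof of Proposition 1

We apply a Schrieffer–Wolff transformation [16] to nearby ions only, and bound the distant ions in mean square. The symbol $c$ denotes constants independent of $\varepsilon$ and of sample size.

### 1. Transformation

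Call ion $j$ near if $nr_j^3\le\varepsilon^{-3}$, and far otherwise. Split $V=V_<+V_>$ accordingly. Define the sums over near ions

$$
\Lambda=\sum_j|J_j|,\qquad A=\sum_j\left|\frac{J_j}{\delta_j}\right|,\qquad
B=\sum_{j\ne k}\left|\frac{J_jJ_k}{\delta_j(\omega_j-\omega_k)}\right|,
$$

and the sums over far ions $K^2=\sum J_j^2$ and $S=\sum|s_j|$. Assume $A,B\le1$. Step 3 shows that this holds with probability tending to one.

Since $[H_0,F_j]=\delta_jF_j$, the operator

$$
G_1=\sum_{\rm near}\frac{J_j}{\delta_j}\,(F_j-F_j^\dagger)
$$

satisfies $[G_1,H_0]=-V_<$. Put $Z=P_0^4-P_0^3$. We have $F_jF_k=0$ and $[F_j,F_j^\dagger]=P_0^4P_j^3-P_0^3P_j^4$. For $j\ne k$ we have $[F_j,F_k^\dagger]=Z\sigma_j^-\sigma_k^+$. Therefore

$$
\tfrac12[G_1,V_<]=H_2+U,\qquad
U=\frac12\sum_{j\ne k}\frac{J_jJ_k}{\delta_j}\,Z\left(\sigma_j^+\sigma_k^-+\sigma_j^-\sigma_k^+\right),
$$

where $H_2$ is the near part of the sum in Eq. (3). The operator

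$$
G_2=\frac12\sum_{j\ne k}\frac{J_jJ_k}{\delta_j(\omega_j-\omega_k)}\,Z\left(\sigma_j^+\sigma_k^--\sigma_j^-\sigma_k^+\right)
$$

satisfies $[G_2,H_0]=-U$.

The sum $G=G_1+G_2$ is anti-Hermitian. The operator norms obey $\|G\|\le g\equiv A+B/2$, $\|G_2\|\le B/2$, $\|V_<\|\le\Lambda$ and $\|U\|\le A\Lambda/2$. Taylor's formula gives

$$
e^G(H_0+V_<)e^{-G}=H_0+H_2+Y,\qquad
Y=\tfrac12[G_2,V_<]-\tfrac12[G,U]+Y',
$$

with $\|Y'\|\le\frac23g^2(\Lambda+\|U\|)+2g^2\Lambda$. Hence $\|Y\|\le c\Lambda(A^2+B)$.

### 2. Comparison of the dynamics

Let $\rho'$ evolve under $H_0+H_2$ with the dissipator $\mathcal D$ and the pulses. It remains diagonal in the levels of every neighbor, and $\|\rho'-\rho_{\rm eff}\|_1\le2St$.

Set $\tilde\rho=\mathcal U\rho'\equiv e^{-G}\rho'e^{G}$. Between pulses, $\tilde\rho$ satisfies the exact master equation up to the defect

$$
i\,\mathcal U[Y,\rho']+i[V_>,\tilde\rho]+(\mathcal U\mathcal D-\mathcal D\mathcal U)\rho'.
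$$

We bound the three terms in trace norm.

- The first is at most $2\|Y\|$.
- The second is at most $2({\rm Tr}\,V_>^2\tilde\rho)^{1/2}$ by the Cauchy–Schwarz inequality. Since $G$ does not act on far ions, $\tilde\rho$ is diagonal in their levels. The cross terms of $V_>^2$ thus have zero mean, and the bound becomes $2K$.
- The third is at most the induced norm of $[{\rm ad}_G,\mathcal D]$, because $e^{-\lambda\,{\rm ad}_G}$ is an isometry for real $\lambda$. Each term of $G$ acts on at most three ions and commutes with the dissipators of all others. The bound is therefore $12\kappa g$.

We also have $\|\mathcal U-1\|\le2g$. Each of the $M$ pulses thus adds at most $4g$, and the initial and final transformations add $2g$ each. The exact evolution contracts the trace norm, so Duhamel's formula gives

$$
\|\rho-\rho_{\rm eff}\|_1\le c\,(1+M+\kappa t)(A+B)+c\,t\left[\Lambda(A^2+B)+K+S\right]. \tag{A1}
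$$

### 3. Size of the random sums

For $0<\alpha<1$ we have $(\sum x_j)^\alpha\le\sum x_j^\alpha$. Assumption 2 gives $\langle|x-\omega_j|^{-\alpha}\rangle\le cW^{-\alpha}$ for every $x$. Take $\alpha=18/19$. Then

$$
\Big\langle\sum_{\rm near}|J_j|^\alpha\Big\rangle\le c\,(nC)^\alpha\int_0^{\varepsilon^{-3}}u^{-\alpha}du\le c\left(W\varepsilon^{5/6}\right)^\alpha .
$$

This bounds $\langle\Lambda^\alpha\rangle$ and $\langle A^\alpha\rangle$. For $\langle B^\alpha\rangle$, average over $\omega_k$ first and then over $\omega_j$. The Poisson average of the sum over distinct pairs then factorizes. Markov's inequality yields, in probability,

$$
\Lambda=O(W\varepsilon^{5/6}),\qquad A=O(\varepsilon^{5/6}),\qquad B=O(\varepsilon^{5/3}).
$$

The far integrals converge at infinity and give

$$
\langle K^2\rangle\le cW^2\varepsilon^5,\qquad \langle S^{3/4}\rangle\le c\,t_0^{-3/4}\varepsilon^{3/2}.
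$$

Thus $K=O(W\varepsilon^{5/2})$ and $St_0=O(\varepsilon^2)$. None of these bounds depends on sample size. Since $t_0=1/W\varepsilon^2$, every term of Eq. (A1) is $O(\varepsilon^{1/2})$. ∎

## Appendix B: Finite-delay correction to the three-pulse echo

The term of first order in $n$ can be found without expanding in $J/\delta$. We take the pathway in which the probed ion waits in 1e, and neglect jumps during the coherence intervals.

A neighbor in 3g multiplies the optical coherence by the two-level survival amplitude $D(\tau)$. Its Laplace transform is $[z+J^2/(z-i\delta)]^{-1}$. Summing over the values of $\chi$ in the two intervals gives the pair factor

$$
1-p_3\left(1-|D|^2\right)-\frac q2\,|1-D|^2 .
$$

Only the last term depends on $T_W$. Integrating over positions gives the exponent $\frac12q\beta nC\langle I\rangle$, where $I=\int_0^\infty|1-D|^2J^{-2}dJ$.

The Laplace transform of $\int_0^\infty(1-D)J^{-2}dJ$ is $\pi/[2z\sqrt{z(z-i\delta)}]$. Also, $1-|D|^2=(4J^2/\Omega^2)\sin^2(\Omega\tau/2)$ with $\Omega^2=\delta^2+4J^2$. With $\mathrm J_0$ the Bessel function, these give

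$$
\int_0^\infty\frac{1-D}{J^2}\,dJ=\frac\pi2\int_0^\tau e^{i\delta t/2}\,\mathrm J_0\!\left(\frac{\delta t}{2}\right)dt,\qquad
\int_0^\infty\frac{1-|D|^2}{J^2}\,dJ=\frac\pi2\int_0^\tau\mathrm J_0(\delta t)\,dt .
$$

Now use $|1-D|^2=2\,{\rm Re}(1-D)-(1-|D|^2)$ and the integral representation of $\mathrm J_0$. With $\Psi(x)=\int_0^x\langle\cos\delta t\rangle\,dt$, we obtain

$$
\langle I\rangle=\int_0^1\Psi(\tau v)\left[\frac1{v^{3/2}\sqrt{1-v}}-\frac1{v\sqrt{1-v^2}}\right]dv . \tag{B1}
$$

For a Gaussian line, $\Psi(x)=\sqrt{\pi/2}\;w^{-1}{\rm erf}(wx/\sqrt2)$. When $w\tau\gg1$, the first term of Eq. (B1) tends to $\sqrt{2\pi\tau}\,\langle|\delta|^{-1/2}\rangle$, with no constant correction. This independently reproduces Eqs. (7) and (11).

The second term tends to $\sqrt{\pi/2}\;w^{-1}[\ln w\tau+(\gamma_E+3\ln2)/2]$, where $\gamma_E$ is Euler's constant. The exponent is therefore

$$
\bar aq\sqrt\tau\left[1-0.29\,\frac{\ln w\tau+1.33}{\sqrt{w\tau}}+O\!\left(\frac1{w\tau}\right)\right]. \tag{B2}
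$$

With $w=2.75\times10^6$ s⁻¹, the correction is 14% at $\tau=70$ µs and 28% at $\tau=8$ µs.

## References

1. F. Chiossi *et al.*, Phys. Rev. B **109**, 094114 (2024); arXiv:2312.00579.
2. A. Ortu *et al.*, Nat. Mater. **17**, 671 (2018).
3. M. Businger *et al.*, Phys. Rev. Lett. **124**, 053606 (2020); arXiv:1907.11571.
4. S. Welinski *et al.*, Phys. Rev. X **10**, 031060 (2020); arXiv:1910.07907.
5. A. Tiranov *et al.*, arXiv:2504.01592.
6. L. Nicolas *et al.*, npj Quantum Inf. **9**, 21 (2023); arXiv:2209.04196.
7. C. Pignol *et al.*, arXiv:2408.01958.
8. J. R. Klauder and P. W. Anderson, Phys. Rev. **125**, 912 (1962).
9. P. Hu and S. R. Hartmann, Phys. Rev. B **9**, 1 (1974).
10. T. Böttger, C. W. Thiel, Y. Sun and R. L. Cone, Phys. Rev. B **73**, 075101 (2006).
11. Ł. Cywiński, W. M. Witzel and S. Das Sarma, Phys. Rev. B **79**, 245314 (2009).
12. J. E. Lang, R. Guichard, S. J. Balian and T. S. Monteiro, arXiv:1509.08326.
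13. A. Beckert *et al.*, Nat. Phys. **20**, 472 (2024); arXiv:2210.01024.
14. A. Tiranov *et al.*, Phys. Rev. B **98**, 195110 (2018); arXiv:1712.08616.
15. J. Choi *et al.*, Phys. Rev. Lett. **118**, 093601 (2017).
16. J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).
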